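# Krein's extension problem on connected Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all symmetric open subsets of a connected Lie group from which every continuous positive definite function extends to the whole group. Up to a nowhere dense set, they are the group itself and the sets $\{g: gI\cap I\neq\emptyset\}$, where the group acts transitively on the line and $I$ is a bounded interval. In $\mathbb R^n$ these are the slabs. The answer is the same for scalar and for operator-valued functions, and no amenability is assumed. We also prove the conjecture of Bakonyi and Timotin that, in every discrete group, the operator extension property forces a chordal Cayley graph. For finite sets we prove the converse in every group.

## 1. Introduction

Let $G$ be a group and let $E\subseteq G$ be *symmetric*, that is, $e\in E=E^{-1}$. In the *Cayley graph* of $E$, distinct $x,y\in G$ are adjacent if $x^{-1}y\in E$. A *clique* is a set $C$ with $C^{-1}C\subseteq E$. A *hole* is a chordless cycle of length at least four, and $E$ is *chordal* if there are no holes.

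A function $\varphi:E\to B(H)$ is *positive definite on $E$* if $[\varphi(x^{-1}y)]_{x,y\in C}\ge0$ for every finite clique $C$. An open symmetric subset $E$ of a topological group has the *scalar extension property* if every continuous positive definite $\varphi:E\to\mathbb C$ extends to a positive definite function on $G$. It has the *operator extension property* if the same holds for weakly continuous $B(H)$-valued functions, for every Hilbert space $H$. Extensions are automatically weakly continuous, because they are so at $e$. The basic question is which sets have these properties.

### Previous results

- Krein [12] proved that the intervals $(-a,a)\subset\mathbb R$ have the extension property. Rudin [14] showed that cubes in $\mathbb R^n$, $n\ge2$, do not; the discrete counterexample goes back to Calderón and Pepinsky [4]. Bakonyi [1] proved the operator extension property for products of an interval with an abelian group.
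- The strongest general positive result is due to Bakonyi and Timotin [3]: chordal subsets of *amenable* groups have the operator extension property. They conjectured that chordality is necessary in every group [3, Conjecture 2.4].
- Outside the amenable case, extension holds for balls in free groups [2]. See [16] for recent related factorization theorems on free products.
- Levene, Lin and Todorov [13] gave a sufficient condition on a class of amenable locally compact groups, in terms of approximation by positive rank one operators. Operator-theoretic criteria for extendability appear in [9, 10] for $\mathbb R^n$ and Lie groups, and in [11] for discrete groups.

These criteria do not identify the sets with the extension property. As far as I know, no classification was available even for $\mathbb R^2$.

### New results

Let a connected Lie group $G$ act continuously and transitively on $\mathbb R$, and let $I$ be a nonempty bounded open interval. We call
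$$E_I=\{g\in G: gI\cap I\ne\emptyset\}$$
a *strip*. By a theorem of Lie (see [6, §4.1]), the action modulo its kernel is topologically conjugate to one of three models:

- the translation group;
- the orientation-preserving affine group;
- $\widetilde{\mathrm{PSL}}_2(\mathbb R)$, acting on the universal cover of the projective line.

**Theorem A.** *Let $G$ be a connected Lie group, let $E\subseteq G$ be symmetric and open, and put $E'=\operatorname{int}\overline E$. The following are equivalent.*

1. *$E$ has the scalar extension property.*
2. *$E$ has the operator extension property.*
3. *$E'$ is chordal.*
4. *$E'$ is $G$ or a strip.*

*If they fail, some $\varphi\in C_c^\infty(G)$ is positive definite on $\overline E$ while $\varphi|_E$ has no positive definite extension.*

**Corollary.** *Let $G$ and $E$ be as above.*

*(a) For $G=\mathbb R^n$, the set $E$ has the extension property if and only if it is dense in $\mathbb R^n$ or in a slab $\{|\ell|<1\}$, with $\ell$ linear.*

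*(b) Some non-dense $E\subset G$ has the extension property if and only if $\mathbb R$ or $\widetilde{\mathrm{PSL}}_2(\mathbb R)$ is a quotient of $G$. For example, there is none in a compact group or in $\mathrm{SL}_n(\mathbb R)$.*

*(c) If $G$ is noncompact, a relatively compact $E$ has the extension property if and only if it is dense in $\{|\ell|<1\}$ for a continuous homomorphism $\ell:G\to\mathbb R$ with compact kernel.*

**Theorem B.** *Let $G$ be any discrete group and let $E\subseteq G$ be symmetric.*

*(a) If $E$ has the operator extension property, then $E$ is chordal.*

*(b) If $E$ is finite and chordal, then $E$ has the operator extension property.*

Part (a) is the Bakonyi–Timotin conjecture. Together with [3], it settles the operator problem for all subsets of discrete amenable groups. I do not know whether (b) holds for all infinite sets in non-amenable discrete groups. The equivalence of (1) and (2) in Theorem A fails in $\mathbb Z^2$ [3].

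Some authors require positivity only on one fixed clique $\Omega$ with $\Omega^{-1}\Omega=E$. Our counterexamples are also counterexamples in that formulation.

### Conventions

Inner products are linear in the second variable. A positive definite function on $G$ has the form $W^*\pi(g)W$ with $\pi$ a unitary representation; in the scalar case we write it as $\langle\xi,\pi(g)\xi\rangle$. The left regular representation is $\lambda$.

For Lie groups we use the following weak extension property:

$(*)$ *Every $\varphi\in C_c^\infty(G)$ that is positive definite on $\overline E$ agrees on $E$ with a positive definite function on $G$.*

By continuity, $(*)$ holds for $E$ if and only if it holds for $E'$. So for Lie groups in Sections 2–4 we assume $E=\operatorname{int}\overline E$ and write $O=G\setminus\overline E$. Then $\partial E=\partial O$ is nowhere dense. An open set missing $E$ lies in $O$, and an open set missing $O$ lies in $E$.

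A *stable hole* is a cyclic sequence $x_1,\dots,x_n$, $n\ge4$, with $x_i^{-1}x_j\in E$ for consecutive indices and $x_i^{-1}x_j\in O$ for distinct non-consecutive indices. This is an open condition.

If $Z\subset G$ is closed and nowhere dense, any finite tuple can be perturbed so that $x_i^{-1}x_j\notin Z$ for all $i\ne j$. This holds because $(x,y)\mapsto x^{-1}y$ is continuous and open.

## 2. Holes obstruct extension

For $n\geq 4$, let $(a_{ij})$ be the real symmetric $n\times n$ matrix with
$$a_{ii}=1,\qquad a_{i,i+1}=1\ \ (i<n),\qquad a_{1n}=-1,$$
and zero at all other pairs of indices. No vectors $\eta_1,\dots,\eta_n$ satisfy
$$\langle\eta_i,\eta_j\rangle=a_{ij}\quad\text{whenever $i,j$ are equal or cyclically consecutive.}\tag{1}$$
Indeed, they would be unit vectors with $\eta_1=\dots=\eta_n=-\eta_1$. By the triangle inequality, (1) cannot hold in the limit for a sequence of tuples either.

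**Lemma 1.** *Let $G$ be locally compact and let $F\subseteq G$ be closed and symmetric. Suppose $x_i^{-1}x_j\notin F$ for distinct non-consecutive $i,j$ modulo $n$. Let $\psi(g)=\langle\chi,\lambda(g)\chi\rangle$, where $\chi\in C_c(G)$ is supported in a sufficiently small neighbourhood $U$ of $e$. Then*
$$\Psi(g)=\big[a_{ij}\,\psi(x_igx_j^{-1})\big]_{i,j=1}^n$$
*is positive definite on $F$.*

*Proof.* Choose $U$ so that $x_i^{-1}UU^{-1}x_j$ misses $F$ for distinct non-consecutive $i,j$. Let $\{g_\alpha\}$ be a finite clique for $F$ and let $c_\alpha\in\mathbb C^n$. Put $f_j=\sum_\alpha c_{\alpha j}\lambda(g_\alpha x_j^{-1})\chi$. Then
$$\sum_{\alpha,\beta}\langle c_\alpha,\Psi(g_\alpha^{-1}g_\beta)c_\beta\rangle=\int_G\sum_{i,j}a_{ij}\overline{f_i(y)}f_j(y)\,dy .$$
If $f_i(y)f_j(y)\ne0$, then some $g_\alpha^{-1}g_\beta$ lies in $x_i^{-1}UU^{-1}x_j$, so $i,j$ are equal or consecutive. Thus at each $y$ at most two indices contribute, and they are consecutive. The corresponding submatrix of $(a_{ij})$ is positive semidefinite. ∎

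**Proof of Theorem B(a).** Suppose $x_1,\dots,x_n$ is a hole. Apply Lemma 1 with $F=E$ and $\chi=\delta_e$. If $\Psi|_E$ had an extension $W^*\pi(\cdot)W$, the vectors $\eta_j=\pi(x_j)We_j$ would satisfy (1). ∎

On a non-abelian connected Lie group, the matrix indices can be encoded in the frequencies of a scalar function.

**Proposition 2.** *If $G$ is a non-abelian connected Lie group and $E$ satisfies $(*)$, then there is no stable hole.*

*Proof.* Suppose $x_1,\dots,x_n$ is a stable hole. The centre $\ker\mathrm{Ad}$ is closed and nowhere dense, so after a perturbation the maps $\mathrm{Ad}(x_j)$ are distinct. Choose $X\in\mathfrak g$ and a real linear functional $\theta$ on $\mathfrak g$ so that the numbers
$$z_j=e^{\mathrm i\theta(\mathrm{Ad}(x_j)X)}$$
are distinct.

Take a smooth real function $h$ on $G$ with $dh_e=\theta$. Let $\rho\in C_c^\infty(G)$ be real with $\|\rho\|_2=1$, and put $\chi=\rho e^{-\mathrm i\tau h}$. As $\tau\to\infty$,
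$$\langle\chi,\lambda(\exp(Y/\tau))\chi\rangle\to\int\rho(y)^2e^{\mathrm i(Yh)(y)}\,dy,\qquad (Yh)(y)=\tfrac{d}{dt}\big|_{t=0}h(\exp(tY)y),$$
uniformly for $Y$ in bounded sets. Now let the support of $\rho$ shrink to $e$. We obtain $\chi_k\in C_c^\infty(G)$ with supports shrinking to $e$, and $\tau_k\to\infty$, such that $\psi_k=\langle\chi_k,\lambda(\cdot)\chi_k\rangle$ satisfies
$$\psi_k(\exp(Y/\tau_k))\to e^{\mathrm i\theta(Y)}\quad\text{locally uniformly in }Y.\tag{2}$$

By Lemma 1, for large $k$ the function
$$\varphi_k(g)=\sum_{p,q}a_{pq}\psi_k(x_pgx_q^{-1})$$
is positive definite on $\overline E$. By $(*)$, it equals $\langle\xi_k,\pi_k(g)\xi_k\rangle$ on $E$.

Put $u_k=\exp(X/\tau_k)$. Fix integers $s,t\ge0$ and indices $i,j$ that are equal or consecutive. For large $k$, the element $g_k=u_k^{-s}x_i^{-1}x_ju_k^t$ lies in $E$. If $x_p^{-1}x_q\ne x_i^{-1}x_j$, the $(p,q)$ term of $\varphi_k(g_k)$ eventually vanishes. Otherwise
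$$x_pg_kx_q^{-1}=\exp\!\Big(\frac{t\,\mathrm{Ad}(x_q)X-s\,\mathrm{Ad}(x_p)X+o(1)}{\tau_k}\Big).$$
Hence (2) gives
$$\varphi_k(g_k)\to\sum_{(p,q):\;x_p^{-1}x_q=x_i^{-1}x_j}a_{pq}\,\bar z_p^{\,s}z_q^{\,t}.$$
Choose polynomials $P_j$ with $P_j(z_q)=\delta_{jq}$. The vectors $\eta_j^{(k)}=\pi_k(x_j)P_j(\pi_k(u_k))\xi_k$ then satisfy (1) in the limit, a contradiction. ∎

## 3. Sets without stable holes are strips

**Proposition 3.** *Let $G$ be a connected Lie group. If $E\neq G$ has no stable hole, then $E$ is a strip.*

*Proof.* **Step 1: a separating clique.** Call an open set *linked* if it induces a connected subgraph of the Cayley graph. Consider pairs $(C,D)$ of nonempty linked open sets with $C^{-1}D\cap E=\emptyset$, or equivalently $C^{-1}D\subseteq O$. Small neighbourhoods of $e$ and of a point of $O$ form such a pair. By Zorn's lemma there is a maximal pair $(C,D)$. Put
$$S=CE\cap DE.$$

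If $C'$ is open, $C\subseteq C'\subseteq CE$ and $C'\cap DE=\emptyset$, then $C'$ is linked, so $C'=C$ by maximality. Apply this to $\operatorname{int}\overline C$ and to $CE\setminus\overline{DE}$, and argue likewise for $D$. This gives
$$C=\operatorname{int}\overline C,\quad D=\operatorname{int}\overline D,\quad CE\subseteq C\cup\overline S,\quad DE\subseteq D\cup\overline S.\tag{3}$$
Since $E$ generates $G$, we have $CE\ne C$, so $S\neq\emptyset$. Following paths and using (3), we also obtain:

$(\dagger)$ A linked open set that misses $S$ and meets $C$ is contained in $C$. The same holds for $D$.

We claim that $S$ is a clique. Otherwise the open set $S^{-1}S$ meets $O$, say $s^{-1}s'\in O$ with $s,s'\in S$. Join $s$ to $s'$ by one path with interior in $C$ and another with interior in $D$. Perturb the vertices, preserving these open conditions, so that no quotient of two of them lies in $\partial E$. Then shorten each path until it has no chord. Their union is a stable hole, a contradiction.

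**Step 2: an action on the line.** Let
$$\Sigma=\{g: gC\supseteq C,\ gD\subseteq D\}.$$
This is a semigroup. It is closed, because by (3) we may replace $C$ and $D$ by their closures in its definition.

Take $g$ so close to $e$ that $gC$ meets $C$ and $gD$ meets $D$. The clique $gS$ cannot meet both $C$ and $D$. If it misses $C$, then $C\subseteq gC$, by $(\dagger)$ for the pair $(gC,gD)$. Hence $S\subseteq gCE$ misses $gD$, and $(\dagger)$ gives $gD\subseteq D$. So $g\in\Sigma$. Symmetrically, if $gS$ misses $D$ then $g^{-1}\in\Sigma$. Thus $\Sigma\cup\Sigma^{-1}$ is a neighbourhood of $e$.

The closed subgroup $P=\Sigma\cap\Sigma^{-1}$ preserves $C$, so it is proper. Let $\mathfrak m\neq0$ be a linear complement to its Lie algebra. For $Y$ in a small punctured ball of $\mathfrak m$, the element $\exp Y$ lies in exactly one of $\Sigma$ and $\Sigma^{-1}$. This partitions the punctured ball into two relatively closed sets exchanged by $Y\mapsto -Y$. Therefore $\dim\mathfrak m=1$, and for some $X\in\mathfrak m$ we have $\exp(tX)\in\Sigma\setminus P$ for all small $t>0$.

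Give the connected one-manifold $G/P$ the invariant partial order
$$gP\le hP\iff g^{-1}h\in\Sigma.$$
The local charts $t\mapsto g\exp(tX)P$ are strictly increasing. So a universal covering $\mathbb R\to G/P$ is strictly monotone near each point. By connectedness it is strictly monotone globally, and in particular injective. We may therefore identify $G/P$ with $\mathbb R$ as an ordered topological space, with $P$ corresponding to $0$.

**Step 3: identifying $E$.** The map $\omega(x)=x^{-1}\cdot0$ is a continuous open surjection onto $\mathbb R$, and $\omega(x)\le\omega(y)$ if and only if $xy^{-1}\in\Sigma$. The sets $C$ and $CE$ are stable under left multiplication by $\Sigma^{-1}$, while $D$ and $DE$ are stable under $\Sigma$. All four are open, nonempty and proper. Hence there are real $a,b,a',b'$ with
$$C=\{\omega>b\},\quad CE=\{\omega>a'\},\quad D=\{\omega<a\},\quad DE=\{\omega<b'\}.$$
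Since $S\ne\emptyset$, we have $a'<b'$. Since $C\cap DE=\emptyset$, we have $b'\le b$, and (3) then forces $b'=b$. Similarly $a'=a$. With $I=(a,b)$ we get $S=\{x:0\in xI\}$.

If $gI\cap I$ contains a point $h\cdot0$, then $h^{-1}$ and $h^{-1}g$ lie in the clique $S$, so $g\in E$.

Conversely, let $g\in E$. If $gb<a$, choose $h$ with $gb<h\cdot0<a$. Then $h^{-1}g\in C$ and $h^{-1}\in D$, which is impossible. So $gb\ge a$ for all $g\in E$. As $E$ is open and $g\mapsto gb$ is an open map, in fact $gb>a$. Applying this to $g^{-1}$ gives $ga<b$. Hence $gI\cap I\ne\emptyset$. ∎

## 4. Abelian groups

The argument of Proposition 2 is unavailable when $\mathrm{Ad}$ is trivial, so we use explicit finite obstructions instead.

**Proposition 4.** *If $G$ is a connected abelian Lie group and $E\ne G$ satisfies $(*)$, then $E=\{|\ell|<1\}$ for a nonzero continuous homomorphism $\ell:G\to\mathbb R$.*

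Let $q:\mathbb R^n\to G$ be the universal covering. We write $E$ and $O$ also for their preimages in $\mathbb R^n$. Call a tuple in $\mathbb R^n$ *generic* if no nontrivial rational combination of its entries lies in $\partial E\cup\ker q$. Generic tuples are dense by Baire's theorem. The group $\Lambda$ generated by a generic tuple is free on that tuple, embeds in $G$, and lies in $E\cup O$. We assume $(*)$ throughout this section.

**Lemma 5.** *Let $\Lambda$ be generated by a generic tuple, and let $N=-N\subset\Lambda\cap O$ be finite. Suppose $f:\Lambda\to\mathbb C$ is finitely supported and positive definite on $\Lambda\setminus N$. Then some positive definite function $\Phi$ on $\Lambda$ agrees with $f$ on $\Lambda\cap E$.*

*Proof.* Work in $G$. Let $\chi\in C_c^\infty(G)$ be a unit vector of $L^2(G)$ supported near $0$. Put
$$\varphi(g)=\sum_{s\in\Lambda}f(s)\langle\chi,\lambda(g-s)\chi\rangle .$$
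Given a finite clique $\{g_\alpha\}$ for $\overline E$ and scalars $c_\alpha$, let $h=\sum c_\alpha\lambda(g_\alpha)\chi$. Then
$$\sum_{\alpha,\beta}\bar c_\alpha c_\beta\,\varphi(g_\beta-g_\alpha)=\sum_sf(s)\int\overline{h(y)}h(y+s)\,dy.\tag{4}$$
If the support of $\chi$ is small enough, depending only on $N$, no two points of $\{h\ne0\}$ differ by an element of $N$. Thus, for every finite $B\subset\Lambda$ and every $y$,
$$\sum_{s,t\in B}f(t-s)\overline{h(y+s)}h(y+t)\ge0.$$
Integrate in $y$, divide by $|B|$, and let $B$ run through growing cubes. The limit is (4). So $\varphi$ is positive definite on $\overline E$.

On any given finite subset of $\Lambda\cap E$, we have $\varphi=f$ once the support of $\chi$ is small. Apply $(*)$, restrict to $\Lambda$, and take a pointwise cluster point as the support shrinks. ∎

**Lemma 6.** *(a) Let $h$ be generic and $m\ge2$. If $h,\dots,(m-1)h\in E$ and $mh\in O$, then $k(m+1)h\in O$ for all integers $k\ge1$.*

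*(b) Let $(p,d)$ be generic and $M\ge2$. Suppose*
$$d,2d,\dots,Md,\ p,\ p+d\in E,\qquad p+2d,\ 2p,\ 2p+d,\ 2p+2d\in O.$$
*Then $p-d\in E$, and $p+jd\in O$ for $2\le j\le M$.*

*Proof.* In each case we define $f$ with $f(0)=1$ and all unlisted values zero. We write $\Phi=\langle\xi,\pi(\cdot)\xi\rangle$ for the function given by Lemma 5.

(a) Put $\theta=\pi/(m+1)$, $f(\pm h)=-1/(2\cos\theta)$ and $N=\{\pm mh\}$. On a finite set with no difference in $N$, the matrix of $f$ is a direct sum of tridiagonal blocks of size at most $m$. The adjacency matrix of a path with $m$ vertices has norm $2\cos\theta$, so these blocks are positive semidefinite, and Lemma 5 applies.

The block of size $m$ has null vector $(\sin j\theta)_{j=1}^m$. With $U=\pi(h)$, this gives $\sum_{j=1}^m\sin(j\theta)U^j\xi=0$. Since
$$(1-2z\cos\theta+z^2)\sum_{j=1}^m\sin(j\theta)z^j=(z+z^{m+2})\sin\theta ,$$
we get $U^{m+1}\xi=-\xi$. So $\Phi(k(m+1)h)=\pm1$, whereas $f(k(m+1)h)=0$. Hence $k(m+1)h\notin E$.

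(b) Put $f(\pm p)=\alpha$, $f(\pm(p+d))=\beta$ and
$$N=\pm\{p+2d,\,2p,\,2p+d,\,2p+2d\}.$$
On a finite set with no difference in $N$, draw arrows $x\to x+p$ of type $\alpha$ and $x\to x+p+d$ of type $\beta$. The matrix of $f$ is the identity plus the weighted adjacency matrix of this graph.

No vertex has both an incoming and an outgoing arrow, so each vertex meets at most one edge of each type. A path of types $\beta,\alpha,\beta$ has endpoints differing by $p+2d$, which is excluded. Therefore every component is a subpath of a path of types $\alpha,\beta,\alpha$.

Suppose $p-d\in O$, and add $\pm(p-d)$ to $N$. This excludes the path $\alpha,\beta,\alpha$ as well, so Lemma 5 applies with $\alpha=\beta=1/\sqrt2$. Put $U=\pi(d)$. The vectors $\xi,U\xi,U^2\xi$ are orthonormal. The unit vector $\eta=\pi(-p)\xi$ has inner product $1/\sqrt2$ with both $\xi$ and $U\xi$, so $\eta=(\xi+U\xi)/\sqrt2$. Then
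$$0=\Phi(d)=\langle\eta,U\eta\rangle=\tfrac12,$$
a contradiction. Thus $p-d\in E$.

Now use the original $N$, with $\alpha=\frac12$ and $\beta=\frac34$. The weighted path $\alpha,\beta,\alpha$ has eigenvalues $\pm1,\pm\frac14$, so Lemma 5 applies. On the clique $(p,0,p+d,d)$, the matrix of $f$ has null vector $(1,-2,2,-1)$. Hence
$$\pi(p)\xi+2\pi(p+d)\xi=2\xi+\pi(d)\xi .$$
Pairing with $\pi(-jd)\xi$ gives $\Phi(p+jd)+2\Phi(p+(j+1)d)=0$ for $1\le j<M$. Since $\Phi(p+d)=\frac34$, we have $\Phi(p+jd)\ne0=f(p+jd)$ for $2\le j\le M$. So these points are not in $E$. ∎

**Proof of Proposition 4.** We work in $\mathbb R^n$.

**Step 1: $tO\subseteq O$ for all $t\ge1$.** Let $x\in O$ be generic, and put $c=\inf\{t\in\mathbb Q_{>0}:tx\in O\}\in(0,1]$. Let $R$ be the closure of $\{t/c:t\in\mathbb Q_{>0},\ tx\in O\}$. Then $1\in R$, and for integers $m\ge2$ and $k\ge1$,
$$t\in R,\quad t<\tfrac m{m-1}\quad\Longrightarrow\quad k\big(1+\tfrac1m\big)t\in R.\tag{5}$$
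When $ct$ is rational and $ctx\in O$, this is Lemma 6(a) with $h=ctx/m$. The general case follows by taking limits.

Given $y_0\in(1,2)$, define integers $m_i\geq2$ and numbers $y_{i+1}$ by
$$1+\tfrac1{m_i}\le y_i<\tfrac{m_i}{m_i-1},\qquad y_{i+1}=y_i\big/\big(1+\tfrac1{m_i}\big),$$
stopping if $y_i=1$. This is Cantor's product expansion. We have $m_{i+1}\ge m_i^2$, so $y_i$ reaches or tends to $1$. Start from $1\in R$ and apply (5) with $m_{i-1},\dots,m_0$ in turn. This gives $ky_0/y_i\in R$, and hence $ky_0\in R$, for all $k\geq1$. So $R=[1,\infty)$.

Thus $tx\in\overline O$ for $t\ge1$. By density of generic points, the open set $tO$ misses $E$, so it lies in $O$.

**Step 2: the boundary is locally flat.** Fix $r>0$ with $B(0,r)\subseteq E$. Let $a\in\partial E$ satisfy $2a\in O$. Choose an open ball $B$ centred at $a$, of diameter less than $r$, with $B+B\subseteq O$. We claim that neither of the following can occur with $y$ strictly between $x$ and $z$ on a line:

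(i) $x\in E\cap B$, $y\in O\cap B$, $z\in E$ and $|z-x|<r$;

(ii) $x,z\in O\cap B$ and $y\in E$.

In both cases take a large $M$ and a progression $v_j=v+jd$, $0\le j\le M$, with $(v,d)$ generic and very close to $(x,(z-x)/M)$.

In case (i), we can arrange that $v_0,v_1\in E\cap B$, some later term lies in $O\cap B$, $v_M\in E$, and $M|d|<r$. Let $v_{i+2}$ be the first term in $O$. Then $v_i,v_{i+1}\in E\cap B$. Lemma 6(b) with $p=v_i$ gives $v_M\in O$, a contradiction.

In case (ii), we can arrange that all terms lie in $B$, the first term and the last three lie in $O$, and at least six lie in $E$. By (i), the terms in $E$ are consecutive, say $v_{i+1},\dots,v_{i+L}$ with $L\geq6$. For $s=\lceil(L+1)/3\rceil$ we have $2s\le L<3s\le L+3$. So
$$v_i\in O,\qquad v_{i+s},v_{i+2s}\in E,\qquad v_{i+3s}\in O.$$
This contradicts Lemma 6(b) for the pair $(v_{i+s},sd)$. The claim is proved.

The set of strict convex combinations of two points of $E\cap B$ is open and misses $O$, so it lies in $E$. Thus $E\cap B$ is convex, and likewise $O\cap B$ is convex. Both have $a$ in their closure, so a hyperplane through $a$ separates them. One of the resulting open half-balls misses $O$ and the other misses $E$. Hence
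$$O\cap B=B\cap\{\ell>\ell(a)\}$$
for a nonzero linear functional $\ell$. Applying (i) on lines through $a$ gives the uniform statement
$$B(a,r)\cap\{\ell>\ell(a)\}\subseteq O.\tag{6}$$

**Step 3: continuation.** On a ray from $0$ that meets $O$, Step 1 gives a point $a_0\in\partial E$ with $ta_0\in O$ for all $t>1$. Let $\ell$ be its functional from Step 2. Then $\ell(a_0)>0$, and we normalize so that $\ell(a_0)=1$.

Let $A$ be the set of points of the hyperplane $\{\ell=1\}$ near which $O$ coincides with $\{\ell>1\}$. It is nonempty and relatively open. By Step 1, each $a\in A$ satisfies $2a\in O$, so (6) holds at $a$.

Let $a'\in\overline A$. Then $a'\in\partial E$, and by (6) the set $O$ contains $\{\ell>1\}$ near $a'$. Step 1 gives $2a'\in O$. By Step 2, $O$ coincides near $a'$ with a half-space whose boundary passes through $a'$. This half-space must be $\{\ell>1\}$. So $A$ is closed, and hence it is the whole hyperplane.

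Step 1 now shows that $O$ contains $\{\ell>1\}$ and misses $\{0<\ell\le1\}$. Since $O$ is open and $O=-O$, we get $O=\{|\ell|>1\}$ and $E=\{|\ell|<1\}$. Finally, $E$ contains the subgroup $\ker q$, so $\ell$ vanishes there and descends to $G$. ∎

## 5. Extension from strips

The method of [3] is to complete the kernel $\varphi(x^{-1}y)$ and then average over $G$, which requires amenability. We instead construct a completion that is already invariant under a large, possibly non-amenable, subgroup.

Let $G$ act on $\mathbb R$ by increasing homeomorphisms and let $\Gamma\le G$. Consider a $\Gamma$-invariant family $\mathcal J$ of nondegenerate compact intervals. Suppose each $J\in\mathcal J$ has a prescribed splitting into a left part $J^-\in\mathcal J$ and a right part $J^+\in\mathcal J$, with $(\gamma J)^\pm=\gamma J^\pm$ for $\gamma\in\Gamma$. A *chain* from $s$ to $t$ is a finite subdivision of $[s,t]$ into members of $\mathcal J$. We call this structure a *subdivision rule for $\Gamma$* if:

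- (R1) the set $Q$ of endpoints is dense, and any $s<t$ in $Q$ are joined by a chain;
- (R2) any two chains from $s$ to $t$ can be turned into the same chain by finitely many splittings.

**Proposition 7.** *Suppose $\Gamma$ has a subdivision rule. Let $I$ be a nonempty open interval, let $E=\{g:gI\cap I\neq\emptyset\}$, and let $\varphi:E\to B(H)$ be positive definite. Then there is a positive semidefinite kernel $K:G\times G\to B(H)$ such that*
$$K(x,y)=\varphi(x^{-1}y)\ \text{ if }x^{-1}y\in E,\qquad K(\gamma x,\gamma y)=K(x,y)\ \text{ for }\gamma\in\Gamma.$$

Completing kernels by products of contractions is a known technique; see [15]. To obtain invariance, we combine it with a damped holomorphic iteration in the spirit of the Earle–Hamilton fixed point theorem [5].

*Proof.* For $t\in Q$, the set $C_t=\{x:t\in xI\}$ is a clique. Its Kolmogorov decomposition gives a Hilbert space $H_t$ and operators $W_t(x):H\to H_t$, $x\in C_t$, whose ranges have dense span, with
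$$W_t(x)^*W_t(y)=\varphi(x^{-1}y).$$

For $s<t$, call a contraction $T:H_s\to H_t$ a *transport* if $TW_s(x)=W_t(x)$ for all $x\in C_s\cap C_t$. Products of transports are transports, since $C_s\cap C_t\subseteq C_u$ for $s<u<t$. For $J=[s,t]$, let $V(J)$ be the partial isometry that is a transport and whose initial space is spanned by the ranges of $W_s(x)$, $x\in C_s\cap C_t$.

A contraction that is isometric on a subspace maps its orthogonal complement into the orthogonal complement of its image. Thus every transport $T$ over $J$ is the direct sum of the isometric part of $V(J)$ and a contraction. It follows that
$$(1-z)V(J)+zT\quad\text{is a transport for all complex }|z|\le1.\tag{7}$$

For $J\in\mathcal J$, define operator polynomials in $z$ by $T_0(J,z)=V(J)$ and
$$T_{n+1}(J,z)=(1-z)V(J)+z\,T_n(J^+,z)\,T_n(J^-,z).$$
By (7), they are transports for $|z|\le1$. By induction, $T_{n+1}(J,z)-T_n(J,z)$ is divisible by $z^{n+1}$. The Schwarz lemma therefore bounds its norm by $2|z|^{n+1}$. So for $|z|<1$ the sequence converges in norm to a transport $T(J,z)$. Passing to the limit in the recursion gives
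$$\|T(J,z)-T(J^+,z)T(J^-,z)\|\le2|1-z|.\tag{8}$$

Fix an ultrafilter on $(0,1)$ converging to $1$. For $s<t$ in $Q$, choose a chain $J_1,\dots,J_k$ from $s$ to $t$. Let $T_{t,s}$ be the weak operator limit of $T(J_k,z)\cdots T(J_1,z)$ along the ultrafilter. It is a transport, and by (8) and (R2) it does not depend on the chain. Put $T_{t,t}=1$ and $T_{s,t}=T_{t,s}^*$.

The kernel $(T_{t,s})$ is positive semidefinite. To see this, let $A_1,\dots,A_{m-1}$ be composable contractions. Let $L$ be the lower triangular block matrix with $L_{ii}=1$ and $L_{ij}=A_{i-1}\cdots A_j$ for $i>j$. Then
$$L+L^*-1=L\operatorname{diag}(1,\,1-A_1A_1^*,\dots,1-A_{m-1}A_{m-1}^*)\,L^*\ge0.$$
For $t_1<\dots<t_m$, concatenating chains shows that $[T_{t_i,t_j}]$ is a weak limit of such matrices.

Consequently there are isometries $j_t$ from the spaces $H_t$ into a single Hilbert space, with $j_t^*j_s=T_{t,s}$. If $x\in C_s\cap C_t$, the transport identity gives $\|j_sW_s(x)\xi-j_tW_t(x)\xi\|^2=0$. So $W(x)=j_tW_t(x)$ does not depend on $t\in Q\cap xI$. Set
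$$K(x,y)=W(x)^*W(y).$$
If $x^{-1}y\in E$, then $xI\cap yI$ meets $Q$, so $K(x,y)=\varphi(x^{-1}y)$.

Finally, each $\gamma\in\Gamma$ defines unitaries $H_t\to H_{\gamma t}$ by $W_t(x)\xi\mapsto W_{\gamma t}(\gamma x)\xi$. They intertwine $V(J)$ with $V(\gamma J)$, hence $T(J,z)$ with $T(\gamma J,z)$, and hence $T_{t,s}$ with $T_{\gamma t,\gamma s}$. Since $K(x,y)=W_t(x)^*T_{t,s}W_s(y)$ for $t\in Q\cap xI$ and $s\in Q\cap yI$, the kernel $K$ is $\Gamma$-invariant. ∎

**Proposition 8.** *Every strip in a connected Lie group has the operator extension property.*

*Proof.* We first find a closed subgroup $\Gamma$ that has a subdivision rule, together with a right $G$-invariant mean $\mu$ on the bounded continuous functions on $\Gamma\backslash G$. We use the three models from Lie's theorem.

In the translation and affine cases, let $\Gamma$ be the kernel of the action. Dyadic intervals, split at their midpoints, form a subdivision rule. The mean exists because $G/\Gamma$ is solvable.

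In the projective case, let $\Gamma$ be the preimage in $G$ of $\mathrm{PSL}_2(\mathbb Z)$. Then $\Gamma\backslash G=\mathrm{PSL}_2(\mathbb Z)\backslash \mathrm{PSL}_2(\mathbb R)$ has an invariant probability measure. We use the Farey subdivision.

View $t\in\mathbb R$ as the angle of a ray in $\mathbb R^2$. Each $\gamma\in\Gamma$ acts as a lift of the action on rays of a matrix in $\mathrm{SL}_2(\mathbb Z)$. Let $Q$ be the set of angles $t$ of primitive integer vectors $v_t$, and put
$$\mathcal J=\{[s,t]:s,t\in Q,\ 0<t-s<\pi,\ \det(v_s,v_t)=1\}.$$
Split $[s,t]$ at the direction of $v_s+v_t$. This structure is $\Gamma$-invariant. The Euclidean algorithm gives two facts:

- Each $u\in Q\cap[s,t]$ becomes an endpoint after finitely many splittings. Indeed, $v_u=av_s+bv_t$ with coprime integers $a,b\geq0$, and a splitting replaces $(a,b)$ by $(a-b,b)$ or $(a,b-a)$.
- Every member of $\mathcal J$ contained in $[s,t]$ is obtained from it by splittings. Indeed, the nonnegative matrices in $\mathrm{SL}_2(\mathbb Z)$ are the products of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

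Call an interval *standard* if it is obtained by splittings from some $[k\pi/2,(k+1)\pi/2]$, $k\in\mathbb Z$. The first fact gives (R1). The two facts together show that every chain can be split into standard intervals. If two standard intervals have overlapping interiors, one is obtained from the other by splittings. This gives (R2).

Now let $\varphi$ be weakly continuous and positive definite on the strip $E$. Take $K(x,y)=W(x)^*W(y)$ from Proposition 7. For $x^{-1}y\in E$,
$$\|W(x)\xi-W(y)\xi\|^2=2\operatorname{Re}\langle\xi,(\varphi(e)-\varphi(x^{-1}y))\xi\rangle.$$
So $K$ is weakly continuous, and it is bounded by $\|\varphi(e)\|$. Define $\widetilde K$ by
$$\langle\eta,\widetilde K(x,y)\xi\rangle=\mu\big(\Gamma g\mapsto\langle\eta,K(gx,gy)\xi\rangle\big).$$
This kernel is positive semidefinite and $G$-invariant, and it equals $\varphi(x^{-1}y)$ when $x^{-1}y\in E$. Hence $x\mapsto\widetilde K(e,x)$ is the required extension. ∎

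## 6. Proof of Theorem A and the Corollary

Clearly $(2)\Rightarrow(1)\Rightarrow(*)$. The implication $(*)\Rightarrow(4)$ follows from Propositions 2 and 3 when $G$ is non-abelian. When $G$ is abelian it follows from Proposition 4, since $\{|\ell|<1\}$ is the strip for the action $g\cdot t=t+\ell(g)$ and $I=(0,1)$. This also gives the last sentence of the theorem.

Proposition 3 gives $(3)\Rightarrow(4)$. For $(4)\Rightarrow(3)$, consider a cycle of length at least four for a strip. Choose a vertex $x$ for which the right endpoint of $xI$ is least. The intervals of both its neighbours contain all points just to the left of that endpoint, so these neighbours are adjacent.

It remains to prove $(4)\Rightarrow(2)$. Let $\varphi$ be weakly continuous and positive definite on $E$. It is bounded by $\|\varphi(e)\|$. If $x,y,x^{-1}y\in E$, positivity on $\{e,x,y\}$ gives
$$|\langle\eta,(\varphi(x)-\varphi(y))\xi\rangle|^2\le2\langle\eta,\varphi(e)\eta\rangle\operatorname{Re}\langle\xi,(\varphi(e)-\varphi(x^{-1}y))\xi\rangle .$$
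So its matrix coefficients are uniformly continuous, and $\varphi$ extends weakly continuously to $\overline E$. Since $\partial E$ is nowhere dense, every finite clique for $E'$ is a limit of cliques for $E$. Thus $\varphi$ is positive definite on $E'$. Either $E'=G$ or Proposition 8 applies. ∎

For the Corollary, use Lie's list. The group $\mathbb R^n$ can act transitively on the line only through the translation model, which gives (a). The affine group has $\mathbb R$ as a quotient, which gives (b). For (c), note that $E_I$ contains the stabilizer of each point of $I$. If $E_I$ is relatively compact, these stabilizers are compact. This excludes the affine and projective models, and in the translation model the stabilizer is the kernel. ∎

## 7. Proof of Theorem B(b)

We use the canonical completion of a chordal matrix, known from [7] in the scalar case and [8] in the operator case. We show that these completions fit together invariantly.

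We may assume that $E$ generates $G$, since a positive definite function on a subgroup extends by zero. By adding $\varepsilon\delta_e1_H$ to $\varphi$ and taking a pointwise weak cluster point as $\varepsilon\to0$, we may also assume that all clique matrices are invertible.

**Claim.** For each finite $F\subset G$ there is a unique positive invertible matrix $A_F$, indexed by $F$, whose $(x,y)$ entry is $\varphi(x^{-1}y)$ when $x^{-1}y\in E$ and whose inverse vanishes at all other entries.

We use induction on $|F|$. By Dirac's lemma on finite chordal graphs, some $v\in F$ has a set $S$ of neighbours in $F$ that is a clique. Decompose a positive invertible matrix along $(F\setminus\{v\})\cup\{v\}$:
$$A=\begin{pmatrix}A'&b\\b^*&c\end{pmatrix},\qquad A^{-1}=\begin{pmatrix}A'^{-1}+w\sigma^{-1}w^*&-w\sigma^{-1}\\-\sigma^{-1}w^*&\sigma^{-1}\end{pmatrix},$$
where $w=A'^{-1}b$ and $\sigma=c-b^*w$. Thus $A^{-1}$ has the required zeros exactly when $w$ is supported on $S$ and $A'^{-1}$ has the required zeros. This forces
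$$A'=A_{F\setminus\{v\}},\qquad w|_S=A_S^{-1}b|_S,\qquad b=A'w,$$
where $b|_S$ is prescribed by $\varphi$. Conversely, these formulas define a matrix with the prescribed entries. Its $\sigma$ is a Schur complement of the matrix of the clique $S\cup\{v\}$, so $\sigma$ is positive and invertible. This proves the Claim.

Now let $B$ be a ball of radius $n$ in the Cayley graph. It is finite because $E$ is finite. If distinct $x,y\in B$ are joined by a path with nonempty interior outside $B$, then they are adjacent. Indeed, both are at distance exactly $n$ from the centre, so they are also joined by a path with interior in the concentric ball of radius $n-1$. If $x,y$ were not adjacent, shortest paths of these two kinds would form a hole.

Let $F\supseteq B$ be finite, and put $M=A_F^{-1}$ and $R=F\setminus B$. The inverse of $A_F|_{B\times B}$ is
$$M_{BB}-M_{BR}M_{RR}^{-1}M_{RB}.$$
The matrix $M_{RR}$ is block diagonal along the connected components of $R$. By the previous paragraph, the displayed matrix therefore vanishes at distinct non-adjacent pairs. Uniqueness gives $A_F|_{B\times B}=A_B$.

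Hence $K(x,y)=A_B(x,y)$ does not depend on the ball $B$ containing $x$ and $y$. The kernel $K$ is positive semidefinite. Left translations permute the balls and preserve the prescribed entries, so $K$ is invariant by uniqueness. Thus $x\mapsto K(e,x)$ is a positive definite extension of $\varphi$. ∎
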